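\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\argmax}{arg\,max}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
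\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\textbf{Auditing the Hidden State: the Principal-Agent Problem
in Degenerate Systems without Verification}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study continuous-time moral hazard when effort moves a state that cannot be
contracted upon. Hu, Ren and Touzi bound the Principal's value by a first-order
relaxation, and obtain equality if the relaxation has a maximiser which passes a
concavity test. We remove both requirements for all linear systems with convex
cost, and show by an example that equality can fail for nonlinear systems. More
generally, we identify the Principal's value with that of a forward,
finite-dimensional stochastic control problem with no adjoint equation. With
best responses understood approximately, this reduction holds for all
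preferences if and only if the hidden state can be audited at vanishing cost.
Every linear system has this property once its unobservable part is discarded,
even with controlled volatility, and so do two classes of nonlinear systems. In
the Kalman-Bucy model with bounded effort acting on output, the second-best
value equals the first-best value, also for a risk-averse Agent.
\end{abstract}

\paragraph*{Keywords:} Principal-Agent problem, hidden state, first-order
approach, partial observation, relaxed controls.

\paragraph*{MSC:} 91B43, 93E20, 60H30.

\section{Introduction}

A Principal who cannot observe effort has to motivate her Agent through output
alone. The continuous-time theory of this problem began with Holmstr\"om and
Milgrom \cite{HM}. Sannikov \cite{San} used the Agent's continuation value as a
state variable, and Cvitani\'c, Possama\"i and Touzi \cite{CPT} turned this idea
into a general reduction of the Principal's problem to stochastic control.

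The reduction breaks down when effort also moves a state that only the Agent
knows, such as his belief about an unknown productivity. The usual remedy is the
first-order approach. One replaces the Agent's problem by its necessary
condition, solves the relaxed problem, and verifies afterwards that the contract
is incentive compatible; see Prat and Jovanovic \cite{PJ}, DeMarzo and Sannikov
\cite{DS}, and He, Wei, Yu and Gao \cite{HWYG}. Hu, Ren and Touzi \cite{HRT}
developed this method for general degenerate systems. By their Theorem 2.10, the
Principal's value $V_P$ is at most the value $\bar V_P$ of a problem constrained
by a forward-backward SDE. Equality holds if the latter has a maximiser along
which a modified Hamiltonian is concave. Among later works on related problems,
Sung, Zhang and Zhu \cite{SZZ} treat hidden savings under conditions that make
the Agent's problem concave, and Alonso Alvarez, Ekren and Huang \cite{AEH}
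treat a hidden binary type by a stochastic target problem.

It is natural to ask whether $V_P=\bar V_P$ holds without verification, and
whether the reduction of \cite{CPT} has a counterpart for degenerate systems.
Our answers rest on a mechanism that is visible in a toy model. Let
\[
\dd B_t=(\mu+\al_t)\dd t+\dd W_t,\qquad \al_t\in[0,1],
\]
where $\mu$ is an unobserved standard Gaussian variable. The Agent's estimate of
$\mu$ is $X_t=(B_t-\int_0^t\al_s\dd s)/(1+t)$. Suppose that at time $t$ the
Principal asks him to stop working and announces a fine proportional to
$e^{N(B_T-B_t)}$, scaled so that an obedient Agent expects to pay $1$. An Agent
whose past effort falls short by $e>0$ has an estimate that is higher by
$e/(1+t)$. He cannot offset this by working less than zero, so he expects to pay
at least
\[
\exp\big(N(T-t)e/(1+t)\big).
\]
Asking for maximal effort detects the opposite deviation. If such tests are run
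rarely and $N$ is large, they cost almost nothing, and the hidden state becomes
contractible in effect. We call a system \emph{auditable} when this can be done.

The contributions of the paper are the following.
\begin{enumerate}
\item In an auditable system the Principal's value equals the value $\hat V_P$
of a forward control problem with a pointwise constraint on the controls, and
$\hat V_P\ge\bar V_P$. Auditability is also necessary for this reduction to hold
for all preferences (Theorem \ref{thm:main}). These statements use approximate
best responses. The reduction holds for exact best responses under a closedness
assumption.
\item Every linear system is auditable modulo its unobservable part. With convex
cost this gives $V_P=\bar V_P=\hat V_P$, with no maximiser and no concavity test
(Theorem \ref{thm:linear}). Theorem \ref{thm:nonlinear} gives nonlinear classes.
\item In general $V_P=\bar V_P$ is false under the assumptions of \cite{HRT}
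(Theorem \ref{thm:gap}).
\end{enumerate}

Several ideas are borrowed. Large fines on Gaussian tails are due to Mirrlees
\cite{Mir}. They do not give the first best in the model of \cite{HM}, where the
Agent reacts continuously, but M\"uller \cite{Mul} showed that they do, with
random spot checks, if effort is revised only at discrete times. In our setting
effort is revised continuously, and the inertia comes from the hidden state.
That persistence can help the Principal was observed in discrete time by
Hopenhayn and Jarque \cite{HJ}. Prescribing an inefficient action with small
probability in order to expose deviations goes back to Legros and Matthews
\cite{LM}; see also Rahman \cite{Rah}. The problem $\hat V_P$ is analogous to
the contractible-volatility problem of \cite{CH,CHPT}, where however the
dictated quantity is observable. Finally, we repair approximate incentive
compatibility by giving the Agent a small share of the Principal's payoff, as in
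D\"utting, Roughgarden and Talgam-Cohen \cite{DRT}.

Section 2 describes the model and states the results, and Section 3 proves the
positive ones. Section 4 applies them to the Kalman-Bucy model. The
counterexample is in the Appendix.

\section{Principal-Agent Problem with a Hidden State}

\subsection{Preliminaries}

Let $B$ be the canonical process on $\Omega=C([0,T],\R^d)$, $\PP$ the Wiener
measure and $(\cF_t)$ the augmented filtration. The set $\cU$ of controls
consists of the progressive processes with values in a compact subset $A$ of a
Euclidean space. A \emph{system} is a point $x_0\in\R^n$ together with
progressive coefficients
\[
(\eta,\sigma,b):[0,T]\times\Omega\times\R^n\times A\to
\R^n\times\R^{n\times d}\times\R^d .
\]
For $\al\in\cU$ the hidden state solves
\begin{equation}\label{eq:X}
\dd X^\al_t=\eta_t(X^\al_t,\al_t)\dd t+\sigma_t(X^\al_t,\al_t)\dd B_t,
\qquad X_0^\al=x_0 .
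\end{equation}
We write $\phi^\al_t=\phi_t(X^\al_t,\al_t)$ for any coefficient $\phi$, and
$\cE^\al_t=\exp(\int_0^tb^\al_s\cdot\dd B_s-\frac12\int_0^t|b^\al_s|^2\dd s)$.

\begin{assum}\label{A1}
There are a constant $L$ and a modulus $\varpi$ such that, for
$\phi=\eta,\sigma,b$,
\begin{equation}\label{eq:lip}
|\phi_t(0,a)|\le L,\qquad
|\phi_t(x,a)-\phi_t(x',a')|\le L|x-x'|+\varpi(|a-a'|).
\end{equation}
The variables $\cE^\al_T$, $\al\in\cU$, have mean one and are uniformly
integrable.
\end{assum}

The last condition follows from the usual entropy estimate if $b$ or $\sigma$ is
bounded. Under $\PP^\al:=\cE^\al_T\cdot\PP$ the process
$W^\al=B-\int_0^\cdot b^\al_t\dd t$ is a Brownian motion with the martingale
representation property in $(\cF_t)$. We set
\[
\|\xi\|_p=\sup_{\al\in\cU}\E^\al[|\xi|^p]^{1/p},\qquad
\rho(\al,\beta)=\E\Big[\sup_{t\le T}|X^\al_t-X^\beta_t|^2\Big]^{1/2},
\]
and write $\HH^2(\mathbb Q)$ for the progressive processes in
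$L^2(\dd t\otimes\mathbb Q)$. All random variables are $\cF_T$-measurable, hence
functions of the output $B$.

\subsection{Problem Formulation}

We measure the payment $\xi$ in units of the Agent's utility. The two criteria
are
\[
J_A(\xi,\al)=\E^\al\Big[\xi-\int_0^Tc^\al_t\dd t\Big],\qquad
J_P(\xi,\al)=\E^\al\big[G(\xi)+F^\al\big],\qquad
F^\al:=\int_0^Tf_t(X^\al_t)\dd t .
\]
By \emph{preferences} we mean a reservation level $R\in\R$ and data $(c,f,G)$ of
the following kind.

\begin{assum}\label{A2}
The maps $c_t(x,a)$ and $f_t(x)$ are progressive, bounded and satisfy
\eqref{eq:lip} for some $L,\varpi$. For some $\bar y\in(-\infty,\infty]$, the
map $G:\Omega\times(-\infty,\bar y)\to\R$ is measurable, and is continuous and
nonincreasing in $y$. Moreover $\|G(y)\|_2<\infty$ for each $y$, and
$G(y)\le G_0+Ly^-$ with $\|G_0\|_2<\infty$.
\end{assum}

Assumptions \ref{A1} and \ref{A2} are in force throughout. The main results of
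\cite{HRT} concern the case where $c$ does not depend on $x$, $f=0$ and
$G(y)=\cK^P_TU(B_T-y)$, with $U$ concave nondecreasing and $\cK^P_T$ a bounded
random discount factor. It is covered when $B_T$ and the variables $U(B_T-y)$
have finite norm $\|\cdot\|_2$. An Agent with utility of money $u$ corresponds
to $G(y)=\cK^P_TU(B_T-u^{-1}(y))$ and $\bar y=\sup u$.

Let $\cC=\{\xi:\xi<\bar y,\ \|\xi\|_2<\infty\}$,
$V_A(\xi)=\sup_\al J_A(\xi,\al)$ and $\Xi=\{\xi\in\cC:V_A(\xi)\ge R\}$. Let
$\cM^\delta(\xi)$ be the set of controls with $J_A(\xi,\al)\ge V_A(\xi)-\delta$.
The Principal's value is
\[
V_P=\sup_{\xi\in\Xi}\ \sup_{\al\in\cM^0(\xi)}J_P(\xi,\al),
\qquad \sup\emptyset=-\infty .
\]
Without convexity the Agent need not have a best response, so we also use
\[
V_P^+=\sup_{\xi\in\Xi}\ \lim_{\delta\downarrow0}\
\sup_{\al\in\cM^\delta(\xi)}J_P(\xi,\al),\qquad
V_P^-=\sup_{\xi\in\Xi}\ \lim_{\delta\downarrow0}\
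\inf_{\al\in\cM^\delta(\xi)}J_P(\xi,\al).
\]
In $V_P^+$ near-ties are resolved in favour of the Principal, and in $V_P^-$
against her. Clearly $\max(V_P,V_P^-)\le V_P^+$.

A \emph{plan} is a triple $(Y_0,Z,\al)$ with $Y_0\ge R$, $\al\in\cU$ and
$Z\in\HH^2(\PP^\al)$, such that $Y_T\in\cC$, where
\begin{equation}\label{eq:Y}
\dd Y_t=c^\al_t\dd t+Z_t\cdot\dd W^\al_t .
\end{equation}
By martingale representation, plans correspond to the pairs
$(\xi,\al)\in\cC\times\cU$ with $J_A(\xi,\al)\ge R$, through $\xi=Y_T$ and
$Y_0=J_A(\xi,\al)$. Put $\ell_t(x,z,a)=z\cdot b_t(x,a)-c_t(x,a)$ and
\[
H_t(x,x',a,a',p,q,z)=p\cdot\big(\eta_t(x,a)+\sigma_t(x,a)b_t(x',a')\big)
+\Tr[q\sigma_t(x,a)^\top]+\ell_t(x,z,a).
\]
When the data are differentiable in $x$, the relaxed value $\bar V_P$ of
\cite{HRT} is the supremum of $J_P(Y_T,\al)$ over the plans for which, with
$X=X^\al$ and some $P,Q\in\HH^2(\PP^\al)$,
\begin{equation}\label{eq:FOC}
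\begin{gathered}
\dd P_t=-\partial_xH_t(X_t,X_t,\al_t,\al_t,P_t,Q_t,Z_t)\dd t+Q_t\dd W^\al_t,
\qquad P_T=0,\\
\al_t\in\argmax_{a\in A}H_t(X_t,X_t,a,\al_t,P_t,Q_t,Z_t)\quad\text{a.e.}
\end{gathered}
\end{equation}
Here we ask of $Y_T$ the same integrability as of any contract.

\subsection{Motivation}

Suppose for a moment that the Principal could check the path of $X$ up to an
arbitrarily small error. The Agent could then replace an action $a$ only by a
rapid alternation of actions that produce the same drift of $X$ on average and
exactly the same volatility. These alternations are described by the set
$\cN_t(x,a)$ of probability measures $m$ on $A$ such that
\[
\int_A\eta_t(x,a')\,m(\dd a')=\eta_t(x,a),\qquad
\int_A|\sigma_t(x,a')-\sigma_t(x,a)|^2m(\dd a')=0 .
\]
The pairs of a sensitivity and an action that resist them form the set
\[
\cI_t(x)=\Big\{(z,a)\in\R^d\times A:\
\int_A\ell_t(x,z,a')\,m(\dd a')\le\ell_t(x,z,a)
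\text{ for all }m\in\cN_t(x,a)\Big\}.
\]
This leads to the problem
\begin{equation}\label{eq:hatV}
\hat V_P=\sup\big\{J_P(Y_T,\al):\ (Y_0,Z,\al)\text{ is a plan and }
(Z_t,\al_t)\in\cI_t(X^\al_t)\text{ a.e.}\big\}.
\end{equation}
It is a stochastic control problem with forward states $(B,X,Y)$ and controls
$(Z,\al)$. If $\eta=\sigma=0$, the constraint says that $\al_t$ maximises
$\ell_t$, and we recover the drift-control problem of \cite{CPT}. The next
definition says that the check on $X$ can be imitated by a fine written on
output. It does not involve the preferences.

\begin{defn}\label{def:audit}
The system is \emph{auditable} if for all $\al\in\cU$ and $\eps>0$ there are
$\hat\al\in\cU$ and a bounded random variable $\zeta\ge0$ such that
\[
\E\int_0^T|\hat\al_t-\al_t|\dd t\le\eps,\qquad \E^{\hat\al}[\zeta]\le\eps,\qquad
\E^\beta[\zeta]\ge1/\eps\quad\text{whenever }\rho(\beta,\al)\ge\eps .
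\]
\end{defn}

\subsection{Main Results}

The following assumption serves only to produce exact best responses.

\begin{assum}\label{A3}
One of the following holds.
\begin{itemize}
\item[(a)] $A$ is convex, $\eta,\sigma,b$ are affine in $(x,a)$, and $c$ is
convex in $a$ and independent of $x$.
\item[(b)] $|\phi_t(x,a)-\phi_t(x,a')|\le L|b_t(x,a)-b_t(x,a')|$ for
$\phi=\eta,\sigma$.
\end{itemize}
\end{assum}

\begin{thm}[Reduction]\label{thm:main}\leavevmode
\begin{itemize}
\item[(i)] For every system, $V_P^+\le\hat V_P$ and $\bar V_P\le\hat V_P$.
\item[(ii)] If the system is auditable, then $V_P^-=V_P^+=\hat V_P$. If
Assumption \ref{A3} also holds, then $V_P=\hat V_P\ge\bar V_P$. Bounded
contracts suffice in both statements.
\item[(iii)] If $V_P^+=\hat V_P$ for all preferences, then the system is
auditable.
\end{itemize}
\end{thm}

The inequality $V_P\ge\bar V_P$ in (ii) is the converse of the one in
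\cite{HRT}. It gives $V_P=\bar V_P$ whenever \eqref{eq:FOC} is necessary for the
Agent's optimality.

We call the system \emph{linear} if its coefficients are deterministic and
\[
\eta_t(x,a)=M_tx+\bar\eta_t(a),\qquad \sigma_t(x,a)=\bar\sigma_t(a),\qquad
b_t(x,a)=\Gamma_tx+\bar b_t(a).
\]
Let $\dot\Phi_t=M_t\Phi_t$, $\Phi_0=I$, and $O_t=\Gamma_t\Phi_t$. Let $\Pi_t$ be
the orthogonal projection onto the range of $\int_t^TO_s^\top O_s\dd s$. The
\emph{reduced system} starts from $x_0$ and has coefficients
\[
\check\eta_t(a)=\Pi_t\Phi_t^{-1}\bar\eta_t(a),\qquad
\check\sigma_t(a)=\Pi_t\Phi_t^{-1}\bar\sigma_t(a),\qquad
\check b_t(x,a)=O_tx+\bar b_t(a).
\]
It discards the movements of the state that will never affect output.

\begin{thm}[Linear Systems]\label{thm:linear}
For every linear system, the reduced system generates the same measures
$\PP^\al$ and is auditable. Suppose that $c$ does not depend on $x$ and $f=0$,
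and compute $\hat V_P$ for the reduced system. Then
$V_P^-=V_P^+=\hat V_P\ge\bar V_P$. If moreover $A$ is convex,
$\bar\eta,\bar\sigma,\bar b$ are affine and $c$ is convex, then
\[
V_P=\bar V_P=\hat V_P .
\]
\end{thm}

\begin{thm}[Nonlinear Systems]\label{thm:nonlinear}
The system is auditable in each of the following cases.
\begin{itemize}
\item[(i)] $\sigma$ does not depend on $(x,a)$, and for each $v\ne0$ there is
$\kappa>0$ such that
\[
\max_{a\in A}\operatorname{dist}\big(b_t(x,a),\,
\operatorname{conv}b_t(x+v,A)\big)\ge\kappa\quad\text{for all }(t,\omega,x).
\]
\item[(ii)] The coefficients are deterministic, $\sigma$ does not depend on $x$,
and for each $v\ne0$ there is $e\in\R^d$ such that
$e\cdot(b_t(x+v,a)-b_t(x,a))\ge1$ for all $(t,x,a)$.
\end{itemize}
\end{thm}

For instance, the condition on $b$ in (i) holds if $b_t(x,a)=g_t(x)+\bar b_t(a)$
with $g_t$ uniformly bi-Lipschitz. Neither case restricts $\eta$.

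\begin{thm}[A Gap]\label{thm:gap}
There is a model with $n=d=1$, $A=[0,1]$, smooth bounded coefficients,
$c(a)=a^2/2$, $f=0$ and $G(y)=\cK^P_TU(B_T-y)$, which satisfies the standing
assumptions of \cite{HRT} and Assumption \ref{A3}(b), and in which
$V_P\le V_P^+<\bar V_P$.
\end{thm}

\begin{rem}
The audits use two features of the model of \cite{HRT}: effort is bounded, and
there is no common lower bound on contracts. Our nearly optimal contracts are
bounded, but not uniformly so. We do not know whether Assumption \ref{A3} can be
dropped from the statement on exact best responses in Theorem
\ref{thm:main}(ii). Theorem \ref{thm:main} allows $\sigma$ to depend on $x$, but
we give no criterion on the coefficients for auditability in that case.
\end{rem}

\section{Proofs}

Constants $C$ may change from line to line. For a fixed $\al\in\cU$ we write
$\Delta\phi_t(a)=\phi_t(X^\al_t,a)-\phi^\al_t$. This is bounded for
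$\phi=\eta,\sigma,b,c$.

\begin{lem}\label{lem:basic}\leavevmode
\begin{itemize}
\item[(a)] Uniformly in $\al$, the variables $\sup_t|X^\al_t|$ and
$\sup_t|\log\cE^\al_t|$ are bounded in every $L^p(\PP)$, $p<\infty$, and
$\E|X^\al_t-X^\al_s|^4\le C|t-s|^2$.
\item[(b)] For each $\kappa>0$,
$\inf\{\PP^\al(E):\al\in\cU,\ \PP(E)\ge\kappa\}>0$. If $\chi_k\to0$ in
probability and $\sup_k\|\chi_k\|_2<\infty$, then $\|\chi_k\|_1\to0$.
\item[(c)] If $\beta^k\to\al$ in measure, then $\rho(\beta^k,\al)\to0$ and
$\cE^{\beta^k}_T\to\cE^\al_T$ in $L^1(\PP)$.
\item[(d)] For each $\eps>0$ there are $\kappa>0$ and a compact set
$\cS\subset C([0,T],\R^n)\setminus\{0\}$ such that
$\PP(X^\beta-X^\al\in\cS)\ge\kappa$ whenever $\rho(\beta,\al)\ge\eps$.
\item[(e)] We have $\rho(\beta^k,\al)\to0$ if and only if
\[
\E\Big[\sup_t\Big|\int_0^t\Delta\eta_s(\beta^k_s)\dd s\Big|^2
+\int_0^T|\Delta\sigma_t(\beta^k_t)|^2\dd t\Big]\to0 .
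\]
In that case $\int_0^Tp_t\cdot\Delta\eta_t(\beta^k_t)\dd t\to0$ in $L^1(\PP)$
for every $p\in\HH^2(\PP)$.
\end{itemize}
\end{lem}

\begin{proof}
Parts (a) and (c) are standard SDE estimates, together with Scheff\'e's lemma.
Part (b) follows from $\PP(E)\le\PP(\cE^\al_T<1/K)+K\PP^\al(E)$, from
$\E^\al[|\chi|\one_E]\le\|\chi\|_2\PP^\al(E)^{1/2}$, and from uniform
integrability. For (d), the Paley-Zygmund inequality bounds
$\PP(\sup_t|X^\beta_t-X^\al_t|\ge\eps/2)$ from below, and the laws of
$X^\beta-X^\al$ are tight by (a).

In (e), sufficiency follows from Gronwall's lemma. Conversely, It\^o's formula
gives
\[
\E\int_0^T|\sigma^\beta_t-\sigma^\al_t|^2\dd t
=\E|X^\beta_T-X^\al_T|^2
-2\E\int_0^T(X^\beta_t-X^\al_t)\cdot(\eta^\beta_t-\eta^\al_t)\dd t
\le C\rho(\beta,\al).
\]
Equation \eqref{eq:X} then controls $\int_0^\cdot(\eta^\beta-\eta^\al)\dd s$,
and \eqref{eq:lip} lets us replace $X^\beta$ by $X^\al$ in the coefficients. The
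last assertion is clear for bounded step processes $p$, and extends by density.
\end{proof}

The next result shows that the constraint in \eqref{eq:hatV} expresses exactly
the optimality of $\al$ against deviations that barely move the state.

\begin{prop}\label{prop:local}
Let $\|\xi\|_2<\infty$ and $\al\in\cU$. Define $Z\in\HH^2(\PP^\al)$ by
\eqref{eq:Y} and $Y_T=\xi$. The following are equivalent:
\begin{itemize}
\item[(a)] $(Z_t,\al_t)\in\cI_t(X^\al_t)$ a.e.;
\item[(b)] $\limsup_kJ_A(\xi,\beta^k)\le J_A(\xi,\al)$ whenever
$\rho(\beta^k,\al)\to0$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1.} Put $\Delta\ell_t(a)=Z_t\cdot\Delta b_t(a)-\Delta c_t(a)$, and
let $\rho(\beta^k,\al)\to0$. Let $D^k$ be the value at $T$ of the stochastic
exponential of $\int\Delta b_t(\beta^k_t)\cdot\dd W^\al_t$. Both $D^k$ and
$1/D^k$ are bounded in every $L^p(\PP^\al)$. The density $\cE^\al_TD^k$
corresponds to the drift $b_t(X^\al_t,\beta^k_t)$, so
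$\cE^{\beta^k}_T-\cE^\al_TD^k\to0$ in probability. By the Cauchy-Schwarz
inequality, both families of densities remain uniformly integrable after
multiplication by $1+|\xi|$. Hence, using \eqref{eq:Y} and Girsanov's theorem in
the second line,
\begin{align}
J_A(\xi,\beta^k)
&=\E^\al\Big[D^k\Big(\xi-\int_0^Tc_t(X^\al_t,\beta^k_t)\dd t\Big)\Big]+o(1)
\notag\\
&=J_A(\xi,\al)+\E^\al\Big[D^k\int_0^T\Delta\ell_t(\beta^k_t)\dd t\Big]+o(1).
\label{eq:diff}
\end{align}

\emph{Step 2.} Assume (a). The minimax theorem on the compact convex set of
probability measures on $A$ gives, a.e.,
\[
\inf_{p\in\R^n,\,\gamma\ge0}\ \max_{a\in A}
\big\{\Delta\ell_t(a)+p\cdot\Delta\eta_t(a)-\gamma|\Delta\sigma_t(a)|^2\big\}
=\max_{m\in\cN_t(X^\al_t,\al_t)}\int\Delta\ell_t\,\dd m=0 .
\]
Fix $\eps>0$. In an enumeration of the rational pairs, let $(p_t,\gamma_t)$ be
the first for which the maximum on the left is at most $\eps$. This process is
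progressive. With $S_K=\{|p|+\gamma>K\}$ we have, for all $a$,
\[
\Delta\ell_t(a)\le\eps+C(1+|Z_t|)\one_{S_K}
-\one_{S_K^c}\,p_t\cdot\Delta\eta_t(a)+K|\Delta\sigma_t(a)|^2 .
\]
For $a=\beta^k_t$, the time integrals of the last two terms are bounded, and
they tend to zero in probability by Lemma \ref{lem:basic}(e). So the upper limit
of the expectation in \eqref{eq:diff} is at most
$\eps T+C\|(1+|Z|)\one_{S_K}\|_{\HH^2(\PP^\al)}$. Letting $K\to\infty$ and then
$\eps\to0$ proves (b).

\emph{Step 3.} Suppose that (a) fails. By the measurable maximum theorem there
is a progressive $m_t\in\cN_t(X^\al_t,\al_t)$ maximising
$\int\Delta\ell_t\,\dd m$. The variable
$\Theta=\int_0^T\!\int\Delta\ell_t\,\dd m_t\,\dd t$ is nonnegative and not a.s.\
zero. The chattering lemma \cite{EKNJ} provides $\beta^k\in\cU$ such that
$\delta_{\beta^k_t}(\dd a)\dd t\to m_t(\dd a)\dd t$ weakly, a.s. Since the time
marginal is fixed, the convergence extends to integrands that are measurable in
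$t$, continuous in $a$ and dominated by an integrable function of $t$. Thus
$\rho(\beta^k,\al)\to0$ by Lemma \ref{lem:basic}(e), and
$\int_0^T\Delta\ell_t(\beta^k_t)\dd t\to\Theta$ in $L^2(\PP^\al)$. As
$\E^\al[D^k\Theta]\ge\E^\al[\sqrt\Theta]^2/\E^\al[1/D^k]$ stays away from zero,
\eqref{eq:diff} shows that (b) fails.
\end{proof}

We now construct a bounded contract that gives the Agent a small share $\theta$
of the Principal's payoff in excess of a level $v$.

\begin{lem}[Profit Sharing]\label{lem:share}
Let $\xi\in\cC$, $v\in\R$ and $\eps>0$. There are $\theta>0$,
$\delta\in(0,\eps\theta]$ and a bounded $\xi'$ with $\sup\xi'+\delta<\bar y$
such that, for every $\beta\in\cU$,
\begin{equation}\label{eq:share}
J_P(\xi,\beta)-\eps\ \le\
v+\frac1\theta\,\E^\beta\big[\xi'+\theta F^\beta-\xi\big]\ \le\
J_P(\xi'+\delta,\beta)+\eps .
\end{equation}
\end{lem}

\begin{proof}
The term $\E^\beta[F^\beta]$ appears in all three members, so we ignore it. Put
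$\eps'=\eps/6$. Each choice below is possible by Lemma \ref{lem:basic}(b).

Choose $N>v$ with $\|(G(\xi)-N)^+\|_1\le\eps'$, and write $G_N=G\wedge N$.
Choose $y_0<y_1<\bar y$ with $(N-v)\|\one_{\{\xi>y_0\}}\|_1\le\eps'$. For
$0<\theta\le(y_1-y_0)/(N-v)$ set
\[
\xi_1=\xi+\theta(N-v)\one_{\{\xi\le y_0\}} .
\]
Since $|G_N(\xi_1)-G_N(\xi)|\le N-G_N(y_1)$, we can fix $\theta$ so small that
$\|G_N(\xi_1)-G_N(\xi)\|_1\le\eps'$.

Next let $\xi_2=(\xi_1\wedge y_2)\vee y_3$ with $y_3<y_0<y_2<\bar y$. Then
$G_N(\xi_1)-G_N(\xi_2)\le(N-G_N(y_0))\one_{\{\xi_1<y_3\}}$. Taking $y_2$ near
$\bar y$ and $y_3$ near $-\infty$, we obtain
\[
\|\xi_2-\xi_1\|_1\le\eps'\theta,\qquad
\|(G_N(\xi_1)-G_N(\xi_2))^+\|_1\le\eps'.
\]
Finally choose a bounded $g\le N$ with $\|g-G_N(\xi_2)\|_1\le\eps'$, and
$\delta\in(0,\eps\theta]$ with $y_2+\delta<\bar y$ and
$\|g-G_N(\xi_2+\delta)\|_1\le2\eps'$.

Set $\xi'=\xi_2+\theta(g-N)\le\xi_2$. These choices and the monotonicity of $G$
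give
\[
\E^\beta[G(\xi)]-4\eps'\le\E^\beta[g]\le\E^\beta[G(\xi'+\delta)]+2\eps'.
\]
Moreover
$v+(\xi'-\xi)/\theta-g=(\xi_2-\xi_1)/\theta-(N-v)\one_{\{\xi>y_0\}}$, and this
has norm $\|\cdot\|_1$ at most $2\eps'$. The claim follows.
\end{proof}

To obtain maximisers we use a theorem of Lau \cite{Lau}. \emph{If $K$ is a
nonempty weakly compact convex subset of a Banach space, then the continuous
linear functionals whose maximising sequences in $K$ all converge in norm are
dense in the dual.}

\begin{lem}[Perturbation]\label{lem:perturb}
Let $\xi$ be bounded and $\delta>0$. There are a random variable $\chi$ with
$|\chi|\le\delta$ and a functional
\[
\Lambda(\beta)=\E\int_0^T\big(p_t\cdot\eta^\beta_t
+\Tr[q_t(\sigma^\beta_t)^\top]\big)\dd t,\qquad
p,q\in\HH^2(\PP),\qquad \sup_\cU|\Lambda|\le\delta,
\]
such that $J_A(\xi+\chi,\cdot)+\Lambda$ attains its maximum on $\cU$. Under
Assumption \ref{A3} one can take $\Lambda=0$.
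\end{lem}

\begin{proof}
Let $\mathsf c(\beta)=\E^\beta\int_0^Tc^\beta_t\dd t$. The points
$(\cE^\beta_T,\eta^\beta,\sigma^\beta,\mathsf c(\beta))$ have a weakly compact
closed convex hull in $L^1(\PP)\times\HH^2(\PP)\times\HH^2(\PP)\times\R$, by the
Dunford-Pettis theorem. Apply Lau's theorem near the functional $(\xi,0,0,-1)$,
and rescale so that the last coordinate is $-1$. This gives $\chi$, $\Lambda$
and a maximising sequence $\beta^k$ along which all four coordinates converge in
norm. We write $\cE^k,b^k,\dots$ for the corresponding processes.

By Doob's inequality and Lemma \ref{lem:basic}(a), the process
$N=\log\cE^k-\log\cE^l$ satisfies $\E\sup_t|N_t|^2\to0$ as $k,l\to\infty$. Hence
\[
\E\int_0^T|b^k_t-b^l_t|^2\dd t
=\E[N_T^2]+\E\int_0^TN_t\big(|b^k_t|^2-|b^l_t|^2\big)\dd t\to0 .
\]
Thus $(\eta^k,\sigma^k,b^k)$ has a limit $(\eta^*,\sigma^*,b^*)$ in
$\HH^2(\PP)$, and $X^k\to X^*=x_0+\int\eta^*\dd t+\int\sigma^*\dd B$. Along a
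subsequence all these limits hold a.e. The compact set
\[
\{a\in A:(\eta,\sigma,b)_t(X^*_t,a)=(\eta^*_t,\sigma^*_t,b^*_t)\}
\]
then contains all cluster points of $(\beta^k_t)_k$. Select measurably a
minimiser $\al_t$ of $c_t(X^*_t,\cdot)$ on this set. Then $X^\al=X^*$,
$\cE^\al_T=\lim\cE^k_T$ and $c^\al\le\liminf c^k$ a.e. Fatou's lemma gives
$\mathsf c(\al)\le\lim\mathsf c(\beta^k)$, so $\al$ is a maximiser.

Under Assumption \ref{A3} we work in $L^1(\PP)\times\R$ instead, and again find
$b^k\to b^*$. In case (b),
$|\eta^k-\eta^l|+|\sigma^k-\sigma^l|\le C(|X^k-X^l|+|b^k-b^l|)$. Gronwall's
lemma shows that $(\eta^k,\sigma^k)$ converges, and we conclude as before. In
case (a), let $\al\in\cU$ be a weak cluster point of $(\beta^k)$ in
$\HH^2(\PP)$. The map $\beta\mapsto b^\beta$ is affine and continuous, so
$b^\al=b^*$ and $\cE^\al_T=\lim\cE^k_T$. The map
$\beta\mapsto\E^\al\int_0^Tc_t(\beta_t)\dd t$ is convex and continuous, so
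$\mathsf c(\al)\le\lim\mathsf c(\beta^k)$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}.}
After moving a constant from $f$ to $G$, we may assume in Steps 1--3 that
$F^\beta\le0$ for all $\beta$.

\medskip\noindent\emph{Step 1: $\bar V_P\le\hat V_P$.} Integrate the maximum
condition in \eqref{eq:FOC} against any $m\in\cN_t(X_t,\al_t)$. The terms in $P$
and $Q$ cancel, which leaves $(Z_t,\al_t)\in\cI_t(X_t)$.

\medskip\noindent\emph{Step 2: $V_P^+\le\hat V_P$.} Let $v<V_P^+$. There are
$\xi\in\Xi$, $\eps>0$ and $\al^k\in\cM^{1/k}(\xi)$ with
$J_P(\xi,\al^k)\ge v+5\eps$. Take $\theta,\delta,\xi'$ from Lemma
\ref{lem:share}, and let $S(\beta)=J_A(\xi'+\theta F^\beta,\beta)$. The left
inequality in \eqref{eq:share}, applied to $\al^k$, gives
$\sup S\ge V_A(\xi)+4\eps\theta$.

Apply Lemma \ref{lem:perturb} to $\xi'$, with cost $c-\theta f$ and tolerance
$\delta/4$. We obtain $\chi$, $\Lambda$ and a maximiser $\al$ of
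$S(\beta)+\E^\beta[\chi]+\Lambda(\beta)$. In particular
\[
S(\al)\ge\sup S-\delta\ge V_A(\xi)+3\eps\theta .
\]
The bounded contract $\tilde\xi=\xi'+\theta F^\al+\chi\le\xi'+\delta$ therefore
satisfies $J_A(\tilde\xi,\al)\ge R$. If $\rho(\beta^k,\al)\to0$, then
$\|F^{\beta^k}-F^\al\|_1\to0$ and $\Lambda(\beta^k)\to\Lambda(\al)$ by Lemma
\ref{lem:basic}(b),(e). So $(\tilde\xi,\al)$ has property (b) of Proposition
\ref{prop:local}, and is feasible in \eqref{eq:hatV}. The right inequality in
\eqref{eq:share} now yields
\[
\hat V_P\ge J_P(\tilde\xi,\al)\ge J_P(\xi'+\delta,\al)
\ge v-\eps+\frac{S(\al)-J_A(\xi,\al)}{\theta}\ge v .
\]

\medskip\noindent\emph{Step 3: proof of (ii).} Let $(Y_0,Z,\al)$ be feasible in
\eqref{eq:hatV}, with $\xi=Y_T$ and $J_P(\xi,\al)>-\infty$. Fix $\eps>0$, put
$v=J_P(\xi,\al)-5\eps$, and take $\theta,\delta,\xi'$ from Lemma
\ref{lem:share}. Let $(\hat\al^k,\zeta_k)$ be given by Definition
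\ref{def:audit} with accuracy $1/k$, and consider the bounded contracts
\[
\xi_k=\xi'+\theta F^\al-\zeta_k\le\xi' .
\]
By Lemma \ref{lem:basic}(c) and \eqref{eq:share},
\begin{equation}\label{eq:part}
\liminf_kV_A(\xi_k)\ge\lim_kJ_A(\xi_k,\hat\al^k)
=J_A(\xi'+\theta F^\al,\al)\ge Y_0+4\eps\theta .
\end{equation}
Take any $\beta^k\in\cM^\delta(\xi_k)$. By \eqref{eq:part} the expected fines
$\E^{\beta^k}[\zeta_k]$ are bounded, so $\rho(\beta^k,\al)\to0$. Proposition
\ref{prop:local} gives $\limsup_kJ_A(\xi,\beta^k)\le Y_0$. Since $\zeta_k\ge0$
and $\|F^{\beta^k}-F^\al\|_1\to0$,
\[
\E^{\beta^k}\big[\xi'+\theta F^{\beta^k}-\xi\big]
\ge J_A(\xi_k,\beta^k)-J_A(\xi,\beta^k)-o(1)\ge3\eps\theta-o(1).
\]
By \eqref{eq:share}, $\liminf_kJ_P(\xi_k+\delta,\beta^k)\ge v+2\eps$. The
sequence $(\beta^k)$ was arbitrary, so for some $k$
\[
V_A(\xi_k)\ge R+\delta\qquad\text{and}\qquad
J_P(\xi_k+\delta,\beta)\ge v\quad\text{for all }\beta\in\cM^\delta(\xi_k).
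\]
Hence $V_P^-\ge v$. Under Assumption \ref{A3}, Lemma \ref{lem:perturb} gives
$\chi$ with $|\chi|\le\delta/2$ and $\cM^0(\xi_k+\chi)\ne\emptyset$. Then
$\xi_k+\chi\in\Xi$ and $\cM^0(\xi_k+\chi)\subset\cM^\delta(\xi_k)$, so
$V_P\ge v$. Together with Steps 1 and 2 this proves (ii).

\medskip\noindent\emph{Step 4: proof of (iii).} Fix $\al$ and $\eps$, and let
$\varphi_t(x)=|x-X^\al_t|\wedge1$. By Lemma \ref{lem:basic}(b),(d) there is
$\kappa>0$ with $\E^\beta\int_0^T\varphi_t(X^\beta_t)\dd t\ge\kappa$ whenever
$\rho(\beta,\al)\ge\eps$. Choose $K$ with $K\kappa\ge2/\eps+1+T\diam A$, and
consider the preferences
\[
c_t(x,a)=|a-\al_t|-K\varphi_t(x),\qquad f=-\varphi,\qquad G(y)=-y^+,\qquad
\bar y=\infty,\qquad R=0 .
\]
The plan $(0,0,\al)$ is feasible, so $V_P^+=\hat V_P=0$. Hence there are
$\xi_k\in\Xi$ and $\al^k\in\cM^{1/k}(\xi_k)$ with
$\E^{\al^k}[\xi_k^++\int_0^T\varphi_t(X^{\al^k}_t)\dd t]\to0$. Since
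$J_A(\xi_k,\al^k)\ge V_A(\xi_k)-1/k\ge-1/k$, it follows that
\[
\E^{\al^k}\Big[\xi_k^-+\int_0^T|\al^k_t-\al_t|\dd t\Big]\to0
\qquad\text{and}\qquad V_A(\xi_k)\to0 .
\]
By Lemma \ref{lem:basic}(b), also $\E\int_0^T|\al^k_t-\al_t|\dd t\to0$. For
large $k$ and all $\beta$ with $\rho(\beta,\al)\ge\eps$,
\[
1\ge J_A(\xi_k,\beta)\ge-\E^\beta[\xi_k^-]-T\diam A+K\kappa,
\]
so $\E^\beta[\xi_k^-]\ge2/\eps$. Take $\hat\al=\al^k$ and
$\zeta=\xi_k^-\wedge N$, with $k$ and then $N$ large. \qed

\medskip
We turn to the construction of audits. Fix $\al\in\cU$ and write
$D^\beta=X^\beta-X^\al$. Call $(t,v)\in(0,T)\times\R^n$ \emph{testable} if there
is $r>0$ with the following property. For every $K$ there are $\hat\al\in\cU$,
equal to $\al$ on $[0,t]$, and $\zeta\ge0$ with $\|\zeta\|_2<\infty$, such that
\begin{equation}\label{eq:test}
\E^{\hat\al}[\zeta]\le1,\qquad
\E^\beta[\zeta\,|\,\cF_t]\ge K\ \text{ on }\{|D^\beta_t-v|<3r\}
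\quad\text{for all }\beta\in\cU .
\end{equation}

\begin{lem}[From Tests to Audits]\label{lem:audit}
Suppose that for each $\al$ there is a closed set $\cD\subset C([0,T],\R^n)$
such that $D^\beta\in\cD$ a.s.\ for all $\beta$, and such that for each nonzero
$x\in\cD$ some point $(t,x_t)$ is testable. Then the system is auditable.
\end{lem}

\begin{proof}
Fix $\al$ and $\eps$, and take $\cS$ from Lemma \ref{lem:basic}(d). Cover the
compact set $\cS\cap\cD$ by open sets $\{x:|x_{t_j}-v_j|<r_j\}$, $1\le j\le m$,
where $(t_j,v_j)$ is testable with radius $r_j$. (If $\cS\cap\cD$ is empty, take
$\hat\al=\al$ and $\zeta=0$.) There is then $\kappa\in(0,1/4]$ such that every
$\beta$ with $\rho(\beta,\al)\ge\eps$ satisfies
\begin{equation}\label{eq:j}
\PP(|D^\beta_{t_j}-v_j|<r_j)\ge4\kappa\quad\text{for some }j .
\end{equation}

Each test will be triggered by a rare event that is decided just before the test
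begins. Choose $\pi>0$ with $m\pi\le\kappa$ and $m\pi T\diam A\le\eps$. By Lemma
\ref{lem:basic}(a) there is $s>0$, smaller than all $t_j$ and all nonzero gaps
$|t_i-t_j|$, such that
\[
\PP(|D^\beta_{t_j}-D^\beta_{t_j-s}|\ge r_j)\le\pi\kappa
\quad\text{for all }\beta,j .
\]
Let $I_1,\dots,I_m$ be disjoint intervals of standard Gaussian measure $\pi$.
With $B^1$ the first coordinate of $B$, set
\[
E_j'=\{B^1_{t_j}-B^1_{t_j-s}\in\sqrt s\,I_j\},\qquad
E_j=E_j'\setminus\bigcup_{t_i<t_j}E_i' .
\]
The events $E_j\in\cF_{t_j}$ are disjoint. For $\beta$ and $j$ as in
\eqref{eq:j}, the event
$\{|D^\beta_{t_j-s}-v_j|<2r_j\}\setminus\bigcup_{t_i<t_j}E_i'$ has probability
at least $2\kappa$ under $\PP$ and is independent of $E_j'$. Therefore
\[
\PP\big(E_j\cap\{|D^\beta_{t_j}-v_j|<3r_j\}\big)\ge\pi\kappa .
\]
By Lemma \ref{lem:basic}(b), this event has $\PP^\beta$-probability at least
some $\kappa'>0$ that does not depend on $\beta$.

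Now take tests $(\hat\al^j,\zeta_j)$ with $K=2m/(\eps^2\kappa')$. Let
$\hat\al=\hat\al^j$ on $(t_j,T]\times E_j$ and $\hat\al=\al$ elsewhere, and let
$\zeta=\frac\eps m\sum_j\one_{E_j}\zeta_j$. Then
$\E\int_0^T|\hat\al_t-\al_t|\dd t\le\eps$. The controls $\hat\al$ and
$\hat\al^j$ agree up to a stopping time that equals $T$ on $E_j$. So their
densities agree on $E_j$, and $\E^{\hat\al}[\zeta]\le\eps$. By \eqref{eq:test},
$\E^\beta[\zeta]\ge2/\eps$ whenever $\rho(\beta,\al)\ge\eps$. Since
$\|\zeta\|_2<\infty$, truncating $\zeta$ at a high level completes the proof.
\end{proof}

\begin{lem}[Tests by Coupling]\label{lem:coupling}
Assume that $\eta,\sigma,b$ are deterministic and that $\sigma$ does not depend
on $x$. Fix $(t,v)$. Given a Brownian motion $W$ on $[t,T]$ and a control
$\gamma$ adapted to it, let $\mathsf X^x$ solve
\begin{equation}\label{eq:strong}
\dd\mathsf X_u=(\eta_u+\sigma_ub_u)(\mathsf X_u,\gamma_u)\dd u
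+\sigma_u(\gamma_u)\dd W_u,\qquad \mathsf X_t=x .
\end{equation}
Suppose that there are $r,\kappa>0$ and a bounded deterministic function $\psi$
such that
\begin{equation}\label{eq:sep}
\int_t^T\psi_u\cdot\big(b_u(\mathsf X^{x+v'}_u,\gamma_u)
-b_u(\mathsf X^x_u,\gamma_u)\big)\dd u\ge\kappa\quad\text{a.s.}
\end{equation}
for all $x$, all $\gamma$ and all $v'$ with $|v'-v|<3r$. Then $(t,v)$ is
testable for every $\al$.
\end{lem}

\begin{proof}
Let $\Psi=\int_t^T\psi_u\cdot\dd B_u$ and $N>0$. Define
$w(x)=\inf_\gamma\E^\gamma_{t,x}[e^{N\Psi}]$, where the system is started at
$(t,x)$ and $\gamma$ is adapted to the increments of $B$ after $t$. As $\sigma$
is bounded, Gronwall's lemma shows that the state and $\Psi$ have Gaussian tails
under these measures, uniformly in $\gamma$, and that
$\E^\gamma_{t,x}|\Psi|\le C(1+|x|)$. So
$e^{-CN(1+|x|)}\le w(x)<\infty$. By Lemma \ref{lem:basic}(c), the infimum may be
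restricted to a countable dense family of controls that are piecewise constant
on deterministic grids. In particular $w$ is measurable.

Consider \eqref{eq:strong} together with
$\dd B_u=b_u(\mathsf X_u,\gamma_u)\dd u+\dd W_u$, for a piecewise constant
$\gamma$ adapted either to $B$ or to $W$. On each interval of the grid the state
is the strong solution both of \eqref{eq:X}, driven by $B$, and of
\eqref{eq:strong}, driven by $W$. By induction along the grid, $B$ and $W$
generate the same filtration and the law of $B$ is uniquely determined. Hence
\[
w(x)=\inf_\gamma\E\Big[\exp\Big(N\int_t^T\psi_u\cdot
\big(b_u(\mathsf X^x_u,\gamma_u)\dd u+\dd W_u\big)\Big)\Big],
\]
where $\gamma$ now runs over the piecewise constant controls adapted to $W$. By
\eqref{eq:sep}, $w(x+v')\ge e^{N\kappa}w(x)$ for $|v'-v|<3r$.

Let $\hat\al$ follow $\al$ until $t$, and afterwards the first control of the
countable family whose criterion at $x=X^\al_t$ is at most $2w(X^\al_t)$. Put
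$\zeta=e^{N\Psi}/(2w(X^\al_t))$. Then $\E^{\hat\al}[\zeta]\le1$, and
conditioning on the past gives
\[
\E^\beta[\zeta\,|\,\cF_t]\ge\frac{w(X^\beta_t)}{2w(X^\al_t)}
\ge\frac{e^{N\kappa}}2\quad\text{on }\{|D^\beta_t-v|<3r\}.
\]
Under $\PP^\beta$, the variable $\sup_u|X^\beta_u|$ has Gaussian tails uniformly
in $\beta$, and hence so do $X^\al_t$ and $\Psi$. Thus $\|\zeta\|_2<\infty$, and
\eqref{eq:test} holds for large $N$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:linear}.}
\emph{Step 1: the reduced system.} The range of $\Pi_t$ decreases with $t$. So
there are $0=s_0<\dots<s_m=T$ such that $\Pi_t$ equals a constant $\Pi^i$ on
$(s_{i-1},s_i)$. By the definition of $\Pi$,
\begin{equation}\label{eq:O}
O_u(I-\Pi^i)=0\quad\text{for a.e. }u>s_{i-1}.
\end{equation}
The reduced state satisfies $\dd\check X_t=\Pi_t\,\dd(\Phi_t^{-1}X_t)$. Hence
$O_u\check X_u=\Gamma_uX_u$ a.e., and the two systems generate the same measures
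$\PP^\al$.

\medskip\noindent\emph{Step 2: auditability.} Let $\cD$ be the set of continuous
paths starting at $0$ whose increments on each $[s_{i-1},s_i]$ lie in the range
of $\Pi^i$. It contains all differences of reduced states. If $x\in\cD$ is
nonzero, consider the first of these intervals on which $x$ does not vanish
identically. At some interior time $t$ we have $\Pi_tx_t=x_t\ne0$. By Lemmas
\ref{lem:audit} and \ref{lem:coupling}, it remains to check \eqref{eq:sep} when
$\Pi_tv\ne0$.

The difference $y_u$ of the two drifts in \eqref{eq:sep} solves
\[
y_u=O_uv'+O_u\int_t^u\check\sigma_s(\gamma_s)y_s\dd s .
\]
Let $|\cdot|_\lambda$ be the norm of $L^2([t,T],e^{-2\lambda u}\dd u)$. By
Young's inequality the integral operator above has norm at most $C/\lambda$,
whatever $\gamma$ is. Take $\lambda=4C$. Then
$|y-Ov'|_\lambda\le\frac13|Ov'|_\lambda$. Since $\Pi_tv\ne0$ we have
$|Ov|_\lambda>0$, so $|y-Ov|_\lambda\le\frac12|Ov|_\lambda$ for $v'$ near $v$.
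This gives \eqref{eq:sep} with $\psi_u=e^{-2\lambda u}O_uv$ and
$\kappa=\frac12|Ov|_\lambda^2$.

\medskip\noindent\emph{Step 3: the values.} If $c$ does not depend on $x$ and
$f=0$, the two systems have the same $J_A$ and $J_P$. Theorem \ref{thm:main}
gives $V_P^\pm=\hat V_P$, and also $V_P=\hat V_P$ in the convex case. Suppose
that \eqref{eq:FOC} holds for the original system. Then
\[
\Phi_t^\top P_t=\E^\al\Big[\int_t^TO_u^\top Z_u\dd u\,\Big|\,\cF_t\Big].
\]
By \eqref{eq:O}, $(I-\Pi^i)\Phi^\top P$ vanishes on $(s_{i-1},s_i)$, and hence
so does $(I-\Pi^i)\Phi^\top Q$, a.e. The terms of $H$ in $P$ and $Q$ therefore
depend on $a$ only through $\check\eta_t(a)$ and $\check\sigma_t(a)$, and do so
affinely. As in Step 1 of the proof of Theorem \ref{thm:main}, we get
$\bar V_P\le\hat V_P$.

\medskip\noindent\emph{Step 4: $V_P\le\bar V_P$ in the convex case.} This is the
necessary condition of \cite{HRT}. We include the argument because our
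assumptions differ. Let $\xi\in\Xi$, $\al\in\cM^0(\xi)$ and $\beta\in\cU$. Put
$y=b^\beta-b^\al$ and $\beta^\eps=\al+\eps(\beta-\al)$, so that
$b^{\beta^\eps}=b^\al+\eps y$. As $\sup_t|y_t|$ has Gaussian tails under
$\PP^\al$, the density $L^\eps=\dd\PP^{\beta^\eps}/\dd\PP^\al$ tends to $1$ in
$L^4(\PP^\al)$. By \eqref{eq:Y} and the convexity of $c$, for small $\eps$,
\[
0\ge\frac{J_A(\xi,\beta^\eps)-J_A(\xi,\al)}\eps\ge
\E^\al\Big[L^\eps\int_0^T\big(Z_t\cdot y_t-c_t(\beta_t)+c_t(\al_t)\big)\dd t\Big].
\]
Let $\eps\to0$, and let $(P,Q)$ solve the linear BSDE in \eqref{eq:FOC}. By
It\^o's formula for $P\cdot(X^\beta-X^\al)$, the limit equals
$\E^\al\int_0^T(H_t[\beta_t]-H_t[\al_t])\dd t$, where $H_t[\cdot]$ is the
function maximised in \eqref{eq:FOC}. Since $\beta$ is arbitrary, the maximum
condition holds. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:nonlinear}.}
By Lemma \ref{lem:audit} it suffices to show that each $(t,v)$ with $v\ne0$ is
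testable.

(i) By separation and measurable selection, there are a control $\hat a$ and a
progressive unit vector $e_u$ such that
\[
e_u\cdot\big(b_u(X^\al_u+v,a)-b_u(X^\al_u,\hat a_u)\big)\ge\kappa
\quad\text{for all }a\in A .
\]
For $0<s<T-t$, let $\hat\al=\hat a$ on $(t,t+s]$ and $\hat\al=\al$ elsewhere.
Since $\sigma$ does not depend on $(x,a)$, all the processes $D^\beta$ are
Lipschitz in time with one deterministic constant. On $\{|D^\beta_t-v|<s\}$ we
thus have $|D^\beta_u-v|+|D^{\hat\al}_u|\le Cs$ for $u\in(t,t+s]$. Fix $s$ so
small that this implies $e_u\cdot(b^\beta_u-b^{\hat\al}_u)\ge\kappa/2$. Let
\[
\zeta=\exp\Big(N\int_t^{t+s}e_u\cdot\dd W^{\hat\al}_u-\tfrac12N^2s\Big).
\]
Then $\E^{\hat\al}[\zeta]=1$. Moreover
$\dd W^{\hat\al}=\dd W^\beta+(b^\beta-b^{\hat\al})\dd u$, and
$b^\beta-b^{\hat\al}$ is uniformly bounded. So $\|\zeta\|_2<\infty$, and
$\E^\beta[\zeta\,|\,\cF_t]\ge e^{N\kappa s/2}$ on $\{|D^\beta_t-v|<s\}$. Take
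$r=s/3$ and $N$ large.

(ii) In \eqref{eq:strong}, the difference
$\mathsf D=\mathsf X^{x+v'}-\mathsf X^x$ is absolutely continuous, with
$|\dot{\mathsf D}|\le C|\mathsf D|$. For small $r$ and $s$ we thus have
$L|e|\,|\mathsf D_u-v|\le1/2$ on $[t,t+s]$. Then \eqref{eq:sep} holds with
$\psi=e\one_{[t,t+s]}$ and $\kappa=s/2$. \qed

\section{Applications}

\subsection{First Best in the Partially Observed Linear System}

In the model of \cite[Section 4.1]{HRT}, $X$ is the Kalman-Bucy estimate of an
unobserved Gaussian productivity, and
\begin{equation}\label{eq:kalman}
\dd X_t=\lambda(t)X_t\dd t+h(t)V(t)\dd W^\al_t,\qquad
\dd B_t=(h(t)X_t+\al_t)\dd t+\dd W^\al_t .
\end{equation}
Here $A$ is a compact interval, $\lambda$ and $h$ are bounded and deterministic,
and $V$ is the posterior variance. Let $f=0$, and let $c$ be convex in $a$ and
independent of $x$. The first-best value is
\[
V_{FB}=\sup\{J_P(\xi,\al):\ \xi\in\cC,\ \al\in\cU,\ J_A(\xi,\al)\ge R\}.
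\]
The case of two risk-neutral parties is solved in \cite{HRT}. The next result
covers every $G$.

\begin{thm}\label{thm:FB}
If $h(t)V(t)\ne0$ for a.e.\ $t$, then $V_P=\bar V_P=V_{FB}$.
\end{thm}

\begin{proof}
The system is linear, with $M=\lambda-h^2V$, $\Gamma=h$, $\bar\eta(a)=-hVa$,
$\bar\sigma=hV$ and $\bar b(a)=a$. We have $\Pi_t=1$ for $t<T$. For a.e.\ $t$,
the set $\cN_t(x,a)$ consists of the measures with mean $a$. Since $\ell$ is
concave in $a$, Jensen's inequality gives $\cI_t(x)=\R\times A$. So every plan
is feasible in \eqref{eq:hatV}, and Theorem \ref{thm:linear} applies.
\end{proof}

For example, let the Principal be risk neutral, and let the Agent have a
strictly increasing, strictly concave utility $u:\R\to\R$. Thus
$G(y)=B_T-u^{-1}(y)$. Let $c=c(a)$ with $R+T\max_Ac<\sup u$. Since $\E^\al[X_t]$
does not depend on $\al$, Theorem \ref{thm:FB} and Jensen's inequality give
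\[
V_P=x_0\int_0^Th(t)e^{\int_0^t\lambda(s)\dd s}\dd t
+\max_{a\in A}\big\{Ta-u^{-1}(R+Tc(a))\big\}.
\]
An optimal contract would have to be constant, and the Agent would then minimise
$c$. So if no maximiser in this formula minimises $c$, no optimal contract
exists. In that case $V_P=\bar V_P$ although the criterion of
\cite[Theorem 2.10]{HRT} cannot be met.

\begin{rem}
The same fines work in \eqref{eq:kalman} for the exponential Agent of the
appendix of \cite{HRT}, whose criterion has the form
$\E^\al[\xi\exp(\gamma\int_0^Tc^\al_t\dd t)]$ with $\xi<0$. Let $(\xi,\al)$
satisfy his participation constraint strictly, with
$\|\xi\|_2+\|G(\xi)\|_2<\infty$, and let $\zeta_k$ be audits of $\al$ with
accuracy $1/k$. The exponential weight is bounded above and away from zero. So
$\xi-\zeta_k$ is accepted for large $k$, and any $1$-optimal responses $\beta^k$
satisfy $\rho(\beta^k,\al)\to0$. Proposition \ref{prop:local}, applied to
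$-G(\xi)$ with zero cost, gives
$\liminf_kJ_P(\xi-\zeta_k,\beta^k)\ge J_P(\xi,\al)$.
\end{rem}

\subsection{Effort on Both Output and Productivity}

Suppose now that effort is a pair $a=(a_1,a_2)$ in a compact convex set, as in
\cite[Section 2.3]{HRT}. The component $a_1$ is added to the drift of $X$ in
\eqref{eq:kalman}, and $a_2$ enters the drift of $B$. Keep the other assumptions
of Theorem \ref{thm:FB}. Then $\bar\eta(a)=a_1-hVa_2$, and Theorem
\ref{thm:linear} again gives $V_P=\bar V_P=\hat V_P$.

The Principal can dictate $a_1-hVa_2$, but one incentive constraint remains. By
Jensen's inequality, $(z,a)\in\cI_t$ if and only if $a$ maximises
$za_2'-c_t(a')$ over the segment $\{a'\in A:a_1'-hVa_2'=a_1-hVa_2\}$. For
differentiable $c$ and interior $a$, this reads
\[
z=\partial_{a_2}c_t(a)+h(t)V(t)\,\partial_{a_1}c_t(a).
\]
This algebraic relation takes the place of the forward-backward system
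\eqref{eq:FOC}.

\section{Appendix}

We prove Theorem \ref{thm:gap}. In the example the set of available drifts does
not depend on the state, so an Agent who has deviated can always imitate an
obedient one.

\medskip\noindent\textbf{Proof of Theorem \ref{thm:gap}.}
Take $T=4$, $R=2$, $x_0=0$, $A=[0,1]$, $c(a)=a^2/2$ and
\[
\eta=1-a,\qquad\sigma=0,\qquad b(x,a)=a+\tfrac12a(1-a)\tanh x .
\]
Let $U(x)=1-x^-$ and $\cK^P_T=\mathsf k(B)$, where
$\mathsf k(\omega)=\exp\int_0^T\tanh\omega_t\,\dd t$. We have
$\partial_ab\ge1/2$, so Assumption \ref{A3}(b) holds. Each $b(x,\cdot)$ is a
bijection of $[0,1]$, and its inverse $g(x,\cdot)$ is Lipschitz in both
variables.

\medskip\noindent\emph{Step 1: the relaxed value.} Let $\iota(t)=t$ and
$v^*=\E[\mathsf k(B+\iota)]$. For every pair $(\xi,\al)$,
\begin{equation}\label{eq:loss}
v^*-J_P(\xi,\al)=\E^\al\big[\mathsf k(W^\al+\iota)-\mathsf k(B)\big]
+\E^\al\big[\cK^P_T(\xi-B_T)^+\big].
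\end{equation}
Both integrands are nonnegative, because $b\le1$. The plan $Y_0=2$, $Z\equiv1$,
$\al\equiv1$ has $Y_T=B_T$ and $X\equiv0$. It satisfies \eqref{eq:FOC} with
$P=Q=0$, since $\partial_xb(x,1)=0$ and $a-a^2/2$ is maximal at $a=1$. Hence
$\bar V_P=v^*$ and $V_P^+\le v^*$.

\medskip\noindent\emph{Step 2: nearly optimal contracts.} Suppose that
$V_P^+=v^*$. Then there are $\xi_k\in\Xi$ and $\al^k\in\cM^{1/k}(\xi_k)$ along
which both terms of \eqref{eq:loss} tend to zero. Let
$S_k=\int_0^T(1-b^{\al^k}_t)\dd t$. As $0\le b\le1$, we have
$\int_0^T\!\int_0^t(1-b^{\al^k}_s)\dd s\,\dd t\ge S_k^2/2$. So on
$\{\sup_t|W^{\al^k}_t|\le K\}$ the first integrand in \eqref{eq:loss} is at
least $e^{-T}\cosh(K+T)^{-2}S_k^2/2$. It follows that $\E^{\al^k}[S_k]\to0$.
Since $1-a\le2(1-b(x,a))$, we get $J_A(B_T,\al^k)\to2$. With
$\zeta_k=(B_T-\xi_k)^+$,
\[
2\le V_A(\xi_k)\le J_A(\xi_k,\al^k)+1/k=2-\E^{\al^k}[\zeta_k]+o(1).
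\]
Thus $\E^{\al^k}[\zeta_k]\to0$ and $V_A(\xi_k)\to2$.

\medskip\noindent\emph{Step 3: a concealed deviation.} The constant control
$\beta\equiv3/4$ satisfies
\[
J_A(B_T,\beta)=\int_0^4\Big(\frac{15}{32}+\frac3{32}\tanh\frac t4\Big)\dd t
=\frac{15}8+\frac38\log\cosh1>2 .
\]
Fix $K>1$. Let $L^k=\cE^\beta/\cE^{\al^k}$, and let $\tau_k$ be the first time
that $L^k$ reaches $K$, or $T$ if it does not. Define $\beta^k=\beta$ up to
$\tau_k$. Afterwards let $\beta^k_t=g(X_t,b^{\al^k}_t)$, where $X$ continues as
the solution of the Lipschitz equation $\dot X_t=1-g(X_t,b^{\al^k}_t)$. Then
$b^{\beta^k}=b^{\al^k}$ after $\tau_k$, so
$\dd\PP^{\beta^k}/\dd\PP^{\al^k}=L^k_{\tau_k}\le K$. Consequently
$\E^{\beta^k}[\zeta_k]\to0$. Since the drifts differ by at most $1$,
\[
\PP^{\beta^k}(\tau_k<T)\le K^{-1}\E^{\al^k}\big[(L^k_{\tau_k})^2\big]\le e^T/K .
\]
Using $\xi_k\ge B_T-\zeta_k$ and $|b-c|\le1$, we obtain
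\[
\liminf_kV_A(\xi_k)\ge\liminf_kJ_A(B_T,\beta^k)\ge J_A(B_T,\beta)-2Te^T/K .
\]
For large $K$ the right side exceeds $2$, which contradicts Step 2. Hence
$V_P^+<\bar V_P$. \qed

\end{document}
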